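\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Tw}{\mathcal{TW}}
\newcommand{\cCFL}{\mathcal{C\!F\!L}}
\newcommand{\cHFL}{\mathcal{H\!F\!L}}
\newcommand{\hHFL}{\widehat{\mathit{HFL}}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\AAA}{\mathsf{A}}
\newcommand{\ft}{\mathfrak{t}}
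\newcommand{\fs}{\mathfrak{s}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\alphas}{\boldsymbol{\alpha}}
\newcommand{\betas}{\boldsymbol{\beta}}
\newcommand{\gammas}{\boldsymbol{\gamma}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\Spin}{\mathrm{Spin}^c}
\newcommand{\ovl}{\overline}

\title{Colored knot Floer homology: the dual knot and finite generation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alishahi, Gorsky and Liu associate to a link $L$ and a twisting circle $M$ a colimit of link Floer homologies under full twists along $M$. We compute this colimit for every $L$, every $M$ and every choice of $\Spin$ structure for the connecting maps. It is the link Floer homology in $S^1\times S^2$, in a single $\Spin$ structure, of $L$ together with the knot dual to $M$. When the twisted strands are coherently oriented, we show that the sum of the homologies of all twisted links is finitely generated over the cable algebra. This proves both stabilization conjectures of Alishahi, Gorsky and Liu and answers their finite generation question. We also obtain a formula for all satellites, which extends Zhang's formula for $(n,mn)$-cables.
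\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation: infinite twists}

Colored Khovanov homology can be built by inserting an infinite full twist into a cable. Alishahi, Gorsky and Liu \cite{AGL} carried this construction over to link Floer homology. We recall it in a more general setting than theirs.

Let $L=L^1\cup\dots\cup L^\ell$ be an oriented link in $S^3$, and let $D$ be an oriented disk whose boundary $M$ misses $L$. Put
\[
p_i=\lk(L^i,M),\qquad \pp=(p_1,\dots,p_\ell),\qquad n=p_1+\dots+p_\ell .
\]
Write $L_m$ for the result of $m$ positive full twists along $D$. Its full link Floer homology $\cHFL(L_m)$ is a module over $R=\F[U_1,\dots,U_\ell,V_1,\dots,V_\ell]$, where $\F=\Z/2$. Attaching a $(-1)$-framed handle along $M$ gives maps $\phi_k\colon\cHFL(L_m)\to\cHFL(L_{m+1})$, $k\in\Z$, one for each $\Spin$ structure. We study the colimits
\[
\CH^k_D(L)=\varinjlim\left[\cHFL(L_0)\xrightarrow{\phi_k}\cHFL(L_1)\xrightarrow{\phi_k}\cHFL(L_2)\to\cdots\right].
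\]

The invariant $\CH_D(L)$ of \cite{AGL} is the case where $k=0$ and each component meets $D$ once, positively. For the cable $L=K_{n,0}$ it is the colored knot Floer homology $\CH_n(K)$. The main result of that paper \cite[Theorems 1.1 and 1.2]{AGL} gives an isomorphism between $\cHFL(L_m)$ and $\cHFL(L_{m+1})$ in a growing range of Alexander degrees. That isomorphism is not identified with $\phi_0$, so it only bounds the size of the colimit. It is conjectured there that $\phi_0$ itself becomes an isomorphism, both in this setting and for the cables $K_{n,mn+r}$ \cite[Conjectures 1.3 and 1.11]{AGL}. Zhang \cite{Zhang} has since computed $\CH_n(K)$ for all knots $K$.

\subsection{Colored homology and the dual knot}

Let $Y\cong S^1\times S^2$ be the $0$-surgery on $M$. The disk $D$ closes up to a sphere $S\subset Y$ with $L^i\cdot S=p_i$. Let $J\subset Y$ be the core of the surgery torus, oriented so that $J\cdot S=-1$, and denote its variables by $U_0,V_0$. Let $\ft_k$ be the $\Spin$ structure on $Y$ with $\langle c_1(\ft_k),S\rangle=2k$.

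Our main result computes the colimit with no hypothesis on $L$, $D$ or $k$.

\begin{theorem}\label{thm:main}
For every $L$, $D$ and $k\in\Z$ there are link cobordism maps
$\Gamma^k_m\colon \cHFL(L_m)\to\cHFL(Y,L\cup J,\ft_k)$ which satisfy
\begin{equation}\label{eq:compat}
\Gamma^k_{m+1}\circ\phi_{k+d}=U_0^{d(d+1)/2}\,V_0^{d(d-1)/2}\;\Gamma^k_m\qquad (d\in\Z)
\end{equation}
and induce an isomorphism of $R$-modules
\[
\CH^k_D(L)\cong\cHFL(S^1\times S^2,L\cup J,\ft_k).
\]
In particular, the operators $[v]\mapsto[\phi_{k+1}v]$ and $[v]\mapsto[\phi_{k-1}v]$ on $\CH^k_D(L)$ correspond to $U_0$ and $V_0$, and $\CH^k_D(L)$ is finitely generated over $R[U_0,V_0]$.
\end{theorem}

Thus the colimit can be read from one Heegaard diagram. The operator $\AAA$ of \cite{AGL} is the $U$-variable of the dual knot. The theorem also holds for the minus and hat versions, see Remark \ref{rem:coefficients}.

\subsection{Cabled homology and stabilization}

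Call $(L,D)$ \emph{coherent} if $L$ meets $D$ and all intersections are positive. A component may meet $D$ any number of times. In this case we let $a_j$ act by $\phi_j$ on
\[
\Tw_D(L)=\bigoplus_{m\ge0}\cHFL(L_m).
\]
In the setting of \cite{AGL}, this action of $R[a_0,\dots,a_{n-1}]$ factors through their cable algebra $\CA_n$.

\begin{theorem}\label{thm:fg}
If $(L,D)$ is coherent, then $\Tw_D(L)$ is finitely generated over $R[a_0,\dots,a_{n-1}]$.
\end{theorem}

Given $k$, normalize the Alexander degree $\bs$ on $\cHFL(L_m)$ by setting $\ovl\bs=\bs-m\left(\frac{n-1}{2}-k\right)\pp$. Then $\phi_k$ preserves $\ovl\bs$.

\begin{theorem}\label{thm:stable}
Let $(L,D)$ be coherent and $0\le k\le n-1$. There is a constant $C$ such that for $m\ge C$ the map $\phi_k\colon\cHFL(L_m)\to\cHFL(L_{m+1})$ is an isomorphism in every normalized degree $\ovl\bs$ with
\[
C-mp_i\le \ovl s_i\le mp_i-C\qquad\text{for all $i$ such that $p_i>0$}.
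\]
The upper bound can be dropped if $k=0$, and the lower bound if $k=n-1$. The same holds for $\mathit{HFL}^-$ and $\hHFL$.
\end{theorem}

For $k=0$ and $\pp=(1,\dots,1)$ this is a range $\ovl s_i\ge C-m$, as in \cite[Theorem 1.2]{AGL}, and the isomorphism is now the connecting map.

\begin{corollary}\label{cor:conj}
Conjectures 1.3 and 1.11 of \cite{AGL} are true. Problem 1.14 of \cite{AGL} has a positive answer: $\CH_D(L)$ is finitely generated over $\CA_n^{\col}\cong\F[\AAA,V_1,\dots,V_n]$.
\end{corollary}

\subsection{Satellites and examples}

Regard $L$ as a pattern in the solid torus complementary to $M$, and let $L(K)$ be its satellite with companion $K$. We twist $L(K)$ along the image of $D$, which is a meridian disk of a neighborhood of $K$. Below, $U$ acts by $U_0$ and $V$ acts by $V_0$.

\begin{theorem}\label{thm:satellite}
For every pattern $L$, knot $K$ and $k\in\Z$ there is an isomorphism of $R[U_0,V_0]$-modules
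\[
\CH^k_D(L(K))\cong H_*\left(\cCFL(K)\otimes_{\F[U,V]}\cCFL(Y,L\cup J,\ft_k)\right).
\]
\end{theorem}

For cables the formula descends to homology.

\begin{theorem}\label{thm:cables}
Let $n\ge1$, $r\in\Z$ and $0\le k\le n-1$. The module $\CB^k_{n,r}=\CH^k_D(T(n,r))$ is free over $\F[U_0,V_0]$, and for every knot $K$
\[
\CH^k_D(K_{n,r})\cong\cHFL(K)\otimes_{\F[U,V]}\CB^k_{n,r}.
\]
With $\ell=\gcd(n,r)$ and $p=n/\ell$ we have $\CB^0_{n,r}\cong\F[\AAA,V_1,\dots,V_\ell]$, where
\[
U_0=\AAA,\qquad V_0=(V_1\cdots V_\ell)^p,\qquad U_i=\AAA\,(V_1\cdots V_\ell)^p/V_i\quad(1\le i\le \ell).
\]
\end{theorem}

\subsection{Algebro-geometric interpretation}

In \cite{AGL}, the module $\Tw_D(L)$ is viewed as a quasi-coherent sheaf on $\mathrm{Proj}\,\CA_n$. By Theorem \ref{thm:fg} this sheaf is coherent. Theorem \ref{thm:main} matches the charts $\{a_k\ne0\}$ with the $\Spin$ structures $\ft_k$ and computes the sections over each chart. The functions $a_{k\pm1}/a_k$ become the two variables of $J$.

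\subsection{Relation to other works}

\begin{itemize}
\item[(1)] The closest work is that of Zhang \cite{Zhang}, who uses the bordered link surgery formula to prove $\CH_n(K)\cong\cHFL(K)\otimes_{\F[U,V]}\CA_n^{\col}$. For L-space knots this is \cite[Theorem 1.17]{AGL}. Zhang's theorem is the case $r=k=0$ of Theorem \ref{thm:cables}, and we claim no novelty for that case. Our proofs do not use it.

\item[(2)] Stabilization of knot Floer groups under twisting goes back to Hedden \cite{Hedden,Hedden2} for $(n,mn+1)$-cables, and Cooper and Deyeso \cite{Cooper} define a colored invariant from these cables. Lambert-Cole \cite{LC} treats twists on two strands. Azarpendar \cite{Aza,Aza2} proves that the extremal hat groups stabilize in twist families of knots with nonzero winding number.

\item[(3)] Theorem \ref{thm:main} is a large surgery formula for $J$, and its proof uses the winding region and small triangles of Ozsv\'ath--Szab\'o and Rasmussen \cite{OSKnots,OSRational,Ras}. Their argument discards unwanted generators using the many $\Spin$ structures on a large surgery. Here $J$ has infinite order in homology and all the surgeries are $S^3$, so we use a grading estimate instead (Lemma \ref{lem:estimate}). Limits over framings also occur in the work of Etnyre, Vela-Vick and Zarev \cite{EVZ}, and in the telescopes of large surgeries on knots in $S^3$ studied by Guth and Kang \cite{GK}. In Khovanov homology, the connection between infinite twists and $S^1\times S^2$ is due to Rozansky \cite{Roz}.

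\item[(4)] Lemma \ref{lem:local} adapts the proof of \cite[Theorem 5.1]{AGL}. Presenting a satellite by a connected sum and a surgery is a standard device, used for instance in \cite{CZZ}.
\end{itemize}

\section{Background}

\subsection{Colimits}

By a free complex we mean a free module, of any rank and not necessarily graded, with a square-zero endomorphism. We record a standard fact.

\begin{lemma}\label{lem:algebra}
Let $R$ be a polynomial ring over $\F$ in finitely many variables.

(a) A quasi-isomorphism of free complexes over $R$ is a homotopy equivalence.

(b) Let $\phi\colon \CC_m\to \CC_{m+1}$ and $\Gamma_m\colon \CC_m\to \CC$ be chain maps of free complexes with $\Gamma_{m+1}\phi\simeq\Gamma_m$. If $\varinjlim H_*(\CC_m)\to H_*(\CC)$ is an isomorphism, then so is $\varinjlim H_*(\CC_m\otimes_RB)\to H_*(\CC\otimes_RB)$ for every $R$-module $B$.
\end{lemma}

\begin{proof}
(a) Let $X$ be the mapping cone and $Z$ its module of cycles. The exact sequence $0\to Z\to X\to Z\to0$ exhibits $Z$ as its own syzygy of every order. Since $R$ has finite global dimension, $Z$ is projective. A splitting of the sequence contracts $X$.

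(b) The maps $\Gamma_m$ and the homotopies define a quasi-isomorphism from the mapping telescope to $\CC$. Apply (a) and tensor with $B$.
\end{proof}

\subsection{Heegaard Floer homology}\label{sec:HF}

We follow Zemke's conventions \cite{Zemke,Zemke2}. Each link component has one pair of basepoints $w_i,z_i$, counted by $U_i,V_i$. For a link $L$ in a closed $3$-manifold, the complex $\cCFL$ in a $\Spin$ structure $\ft$ is generated by the intersection points $\x$ with $\fs_\w(\x)=\ft$ in a strongly $\ft$-admissible diagram. The link need not be null-homologous, and coefficient rings are not completed. The products $U_iV_i$ act by homotopic maps, and we write $\UU$ for any of them.

The Maslov index of $\varphi\in\pi_2(\x,\y)$ is given by Lipshitz's formula \cite{Lipshitz}
\begin{equation}\label{eq:index}
\mu(\varphi)=e(\varphi)+n_\x(\varphi)+n_\y(\varphi).
\end{equation}
We allow periodic domains to cover basepoints. A periodic domain $P$ at $\x$, with homology class $H(P)$, satisfies
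\begin{equation}\label{eq:periodic}
\mu(P)=\langle c_1(\fs_\w(\x)),H(P)\rangle+2\sum_i n_{w_i}(P),\qquad n_{z_i}(P)-n_{w_i}(P)=L^i\cdot H(P).
\end{equation}
We use three further standard facts.

\emph{Births} (\cite[Proposition 6.5]{OSLinks}, \cite[Section 7]{Zemke}). Let $O$ be a split unknot with variables $U_0,V_0$. Then $\cCFL(L\sqcup O)$ is the cone of $U_0V_0+\UU$ on $\cCFL(L)[U_0,V_0]$, and the birth map includes $\cCFL(L)$ into the target of the cone. So the birth map is a quasi-isomorphism to $\cCFL(L\sqcup O)/(V_0-1)$. In $S^3$ it is also a quasi-isomorphism to the summand in which the Alexander degree of $O$ is zero.

\emph{The exact triangle} (\cite[Section 9]{OSProperties}; for links see \cite{JM} and \cite[Section 4]{AGLsplit}). The sequence
\begin{equation}\label{eq:triangle}
\hHFL(L_m)\to\hHFL(L_{m+1})\to\hHFL(Y,L)
\end{equation}
of $\infty$-, $(-1)$- and $0$-surgery on $M$ is exact. Each arrow is a $2$-handle map summed over all $\Spin$ structures.

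\emph{Connected sums} (\cite[Theorem 7.1]{OSKnots}, \cite[Theorem 11.1]{OSLinks}, \cite[Section 5]{ZemkeSum}). Summing a knot $K\subset S^3$ into one component of a link tensors $\cCFL$ with $\cCFL(K)$ over the two variables of that component, up to homotopy equivalence. The inverse equivalences in \cite{ZemkeSum} come from cobordisms which are products away from the summing region, so the other components and the homology class of the link play no role. We use this fact only in Section \ref{sec:satellites}.

\subsection{Cobordism maps}

Decorated link cobordisms induce chain maps which are diffeomorphism invariants up to equivariant homotopy and satisfy a composition law \cite[Theorems A and B]{Zemke}. The ends may be empty or disconnected.

Attach a $(-1)$-framed handle along $M$, and give $L\times[0,1]$ the product decoration. Let $E$ be the exceptional sphere obtained by capping $D$. We orient $E$, like $S$, so that intersection with it computes linking number with $M$. The map $\phi_k$ corresponds to the $\Spin$ structure with $\langle c_1,E\rangle=2k+1$. In $S^3$ its degrees are \cite[Section 2.3]{AGL}
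\begin{equation}\label{eq:degrees}
\gr_\w(\phi_k)=-k(k+1),\qquad A(\phi_k)=\left(\tfrac{n-1}{2}-k\right)\pp .
\end{equation}
The definition makes sense for a link and a disk in any closed $\Spin$ $3$-manifold, and the next lemma holds in that generality. Write $U^\pp=\prod U_i^{p_i}$ and $V^\pp=\prod V_i^{p_i}$.

\begin{lemma}\label{lem:local}
If $(L,D)$ is coherent, there are $R$-linear homotopies
\begin{enumerate}
\item[(a)] $\phi_i\phi_j\simeq\phi_j\phi_i\simeq\UU^{(k-i)(j-k)}\phi_k\phi_{i+j-k}$ for $i\le k\le j$;
\item[(b)] $V^\pp\phi_j\simeq\UU^j\phi_{j-1}$ and $U^\pp\phi_{j-1}\simeq\UU^{n-j}\phi_j$ for $0\le j\le n$;
\item[(c)] $\phi_{-d}\simeq\UU^{d(d-1)/2}(V^\pp)^d\phi_0$ and $\phi_{n-1+d}\simeq\UU^{d(d-1)/2}(U^\pp)^d\phi_{n-1}$ for $d>0$.
\end{enumerate}
If $D\cap L$ is a single point, lying on $L^i$, then $\phi_d\simeq U_i^{d(d+1)/2}V_i^{d(d-1)/2}\phi_0$ for all $d\in\Z$. If $D\cap L$ is empty, then $\phi_d\simeq\UU^{d(d+1)/2}\phi_0$. In these two cases $\phi_0$ is induced by a diffeomorphism which is the identity outside a neighborhood of $D$.
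\end{lemma}

\begin{proof}
A composition $\phi_{j_1}\cdots\phi_{j_c}$ comes from handles attached along $c$ parallel copies of $M$. In the interior of this cobordism, a thickening of $D$ together with the handles gives a punctured connected sum $Z$ of $c$ copies of $\ovl{\mathbb{CP}}{}^2$. It meets the surface in $n$ disks bounded by $T(n,cn)\subset\partial Z$. Isotope the dividing set so that it crosses each disk in one arc.

Now cut along $\partial Z$. The composition law gives
\[
\phi_{j_1}\cdots\phi_{j_c}\simeq G(-\otimes\zeta),
\]
where $G$ is the map of the complement of $Z$ and does not depend on the indices $j_1,\dots,j_c$. The cycle $\zeta$ represents $\phi_{j_1}\cdots\phi_{j_c}(1)\in\cHFL(T(n,cn))$, where $1$ is the generator for the $n$-component unlink. In the formula, the variables of each disk are replaced by those of the component of $L$ containing it.

It therefore suffices to check (a)--(c) on the class $1$. The link $T(n,cn)$ is an L-space link \cite{GH}, so its homology is $\F[\UU]$ in each Alexander degree. Each class $[\zeta]$ is nontorsion, because after setting the $V$-variables to $1$ it is computed by the blow-up formula \cite[Theorem C]{Zemke}; see also \cite{AGLsplit}. Hence both sides of each relation are nonzero. They have the same degrees by \eqref{eq:degrees}, so they are equal.

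The formula for one intersection point is (c) with $n=1$. If there are no intersection points, enlarge $Z$ by a finger so that it meets the surface in one trivial disk centered on a dividing arc. The same reasoning gives $[\zeta]=\UU^{d(d+1)/2}$ in the homology of the unknot. In both cases $[\zeta]=1$ for $d=0$, which is also the class of the standard disk in $B^4$. Replacing $Z$ by that pair turns the cobordism into a mapping cylinder. This proves the last assertion.
\end{proof}

\section{Infinite twists and the dual knot}

\subsection{The comparison maps}

We regard all pairs $(S^3,L_m)$, and $(Y,L)$, as Dehn fillings of the exterior of $M$. Let $W_m$ be the following cobordism starting at $(S^3,L_m)$. First give birth to a small meridian $O$ of $M$ with $\lk(O,M)=-1$. Then attach a $0$-framed handle along $M$. For $m=0$ the outgoing end is $(Y,L\cup J)$, with $O$ becoming $J$.

The manifold $W_m$ is simply connected and $H_2(W_m)$ is generated by $S$, so $\ft_k$ extends uniquely over it. Let $\Gamma^k_m$ be the corresponding $R$-linear chain map on $\cCFL(L_m)$. Omitting the birth gives a map $g^k_m$.

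\begin{proposition}\label{prop:compat}
The outgoing ends can be identified with $(Y,L\cup J)$, respectively $(Y,L)$, so that \eqref{eq:compat} holds up to $R$-linear homotopy and
\begin{equation}\label{eq:g}
g^k_{m+1}\circ\phi_{k+d}\simeq\UU^{d(d+1)/2}g^k_m .
\end{equation}
The identifications do not depend on $k$ and are the identity outside a neighborhood of $M$.
\end{proposition}

\begin{proof}
The cobordism for $\Gamma^k_{m+1}\phi_{k+d}$ has a $(-1)$-framed handle and a $0$-framed handle on two parallel, unlinked copies of $M$. The knot $O$ is a meridian of the second copy. Perform the birth and the $0$-framed attachment first, and slide the other handle over the $0$-framed one. Its attaching circle becomes a $(-1)$-framed meridian of $O$.

The new exceptional class is $E-S$. It meets the disk bounded by $O$ with intersection number $+1$, and
\[
\langle c_1,E-S\rangle=2(k+d)+1-2k=2d+1.
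\]
So $\Gamma^k_{m+1}\phi_{k+d}$ is homotopic to $\Gamma^k_m$ followed by the map $\phi_d$ for a meridian disk of $O$. By Lemma \ref{lem:local}, the latter is $U_0^{d(d+1)/2}V_0^{d(d-1)/2}$ times the map of a diffeomorphism between consecutive outgoing ends. This diffeomorphism is independent of $k$ and $d$, and we use it to identify the ends.

Without $O$, the new attaching circle bounds a disk missing the link, and Lemma \ref{lem:local} gives \eqref{eq:g}.
\end{proof}

\subsection{Special Heegaard triples}

We first treat those $k$ for which the target of $\Gamma^k_m$ has a suitable grading.

\begin{definition}
An integer $k$ is \emph{interior} if there are real numbers $t_1,\dots,t_\ell\in(0,1)$ with $\sum t_ip_i=k+\frac12$.
\end{definition}

For example, every $k$ with $0\le k\le n-1$ is interior. Fix an interior $k$ and such numbers $t_i$.

The circle $M$ is a meridian of $J$, and blowing down a $(-1)$-framed meridian raises a framing by one. Hence $(S^3,L_m)$ is the $(\lambda+m)$-surgery on $J\subset Y\setminus L$ for a fixed framing $\lambda$. We use the triples of the large surgery formula \cite[Section 4]{OSKnots}, \cite[Section 4]{OSRational}.

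Choose a diagram $(\Sigma,\alphas,\betas)$ for $(Y,L\cup J)$, with $\betas=\{\beta_0,\dots,\beta_b\}$, such that:
\begin{itemize}
\item $\beta_0$ is a meridian of $J$, and the basepoints $w_0,z_0$ of $J$ are joined by a short arc which crosses $\beta_0$ once and meets no other curve;
\item $\lambda$ is represented by a curve in $\Sigma$ which meets $\beta_0$ once and misses the other $\beta_i$.
\end{itemize}
Let $\G_j$ be the set of generators representing $\ft_j$. After winding $\alphas$ away from the short arc \cite[Section 5]{OSDisks}, we may assume that the diagram is strongly $\ft_k$-admissible and that $\G_k\neq\emptyset$. This diagram is now fixed. Constants $C$ and terms $O(1)$ may depend on it, but not on $m$.

Let $N_i$ be a narrow annulus around $\beta_i$, which $\alphas$ meets in disjoint spanning arcs, and put $N=\bigcup N_i$. The only basepoints in $N$ are $w_0,z_0\in N_0$. For $i\ge1$ let $\gamma_i\subset N_i$ be a translate of $\beta_i$ meeting it twice. We call the difference of the two bigons between them a \emph{thin domain}.

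For $m\ge4$ let $\gamma_0^m$ be the curve of framing $\lambda+m$ obtained by winding $\lambda$ inside $N_0$. There it is a spiral which crosses $\beta_0$ once, misses the short arc, and makes $m/2+O(1)$ turns on each side. Choose a smaller annulus $N'\subset N_0$ which contains $\beta_0$, the short arc, and exactly the part of the spiral between its first and last turns. We arrange that $\gamma_0^m\setminus N'$ does not depend on $m$. Put $\gammas^m=\{\gamma_0^m,\gamma_1,\dots,\gamma_b\}$.

The diagram $(\Sigma,\alphas,\gammas^m)$ represents $L_m\sqcup O$. The triple $(\Sigma,\alphas,\gammas^m,\betas)$ represents the $2$-handle of $W_m$. Let $\Theta$ be the top generator for $(\gammas^m,\betas)$.

\begin{lemma}\label{lem:periodic}
Every periodic domain of the triple is the sum of an $(\alphas,\betas)$-periodic domain and a combination of thin domains. The diagram $(\Sigma,\alphas,\gammas^m)$ is strongly admissible, and so is the triple for the extension of $\ft_k$. A periodic domain which vanishes at all basepoints and is nonnegative outside $N$ is a combination of thin domains.
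\end{lemma}

\begin{proof}
The curve $\gamma_0^m$ represents $\pm[J]$, which has infinite order in $H_1(Y)$. All the other curves are null-homologous in $Y$. So $\gamma_0^m$ does not occur in the boundary of a periodic domain, and subtracting thin domains leaves an $(\alphas,\betas)$-periodic domain $P'$.

Every region of $(\Sigma,\alphas,\betas)$ has points outside $N$, so every multiplicity of $P'$ is also a multiplicity of the original domain. When $P'\ne0$, the admissibility inequalities are therefore inherited from $(\Sigma,\alphas,\betas)$. When $P'=0$ they hold because a nonzero combination of thin domains has multiplicities of both signs.

In the last statement, \eqref{eq:periodic} applied to $J$ gives $H(P')=0$. Since $P'\ge0$, admissibility forces $P'=0$.
\end{proof}

A generator of $(\Sigma,\alphas,\gammas^m)$ is \emph{inner} if its point on $\gamma_0^m$ lies in $N_0$, and \emph{outer} otherwise. An inner generator is joined to a nearest generator $\y$ of $(\Sigma,\alphas,\betas)$ by a \emph{small triangle}. This class consists of an embedded triangle in each $N_i$ with $i\ge1$, and of a triangle in $N_0$ which embeds in the universal cover. It has Maslov index $0$ and one holomorphic representative.

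The inner generators nearest to $\y$ form a sequence $\y_u$ along the spiral, indexed by the integers $u_-\le u\le u_+$, where $u_\pm=\pm m/2+O(1)$. We index them so that their small triangles $\psi_{\y,u}$ satisfy
\begin{equation}\label{eq:small}
n_{w_0}(\psi_{\y,u})=\max(u,0),\qquad n_{z_0}(\psi_{\y,u})=\max(-u,0).
\end{equation}
These triangles miss all other basepoints. Write $\y^\pm=\y_{u_\pm}$. The generators $\y^\pm$ and the outer generators have no point in $N'$, so they form a finite set independent of $m$.

For a class $\varphi$ of disks or triangles define
\[
\delta(\varphi)=\mu(\varphi)-n_{w_0}(\varphi)-n_{z_0}(\varphi)-2\sum_{i=1}^\ell\bigl((1-t_i)n_{w_i}(\varphi)+t_in_{z_i}(\varphi)\bigr).
\]
Fix an $(\alphas,\betas)$-periodic domain $P$ with $H(P)=[S]$. By \eqref{eq:periodic} we have $n_{w_0}(P)-n_{z_0}(P)=1$, and at a generator in $\G_j$
\begin{equation}\label{eq:deltaP}
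\delta(P)=2j+1-2\sum t_ip_i=2(j-k).
\end{equation}
Also $\delta$ vanishes on null-homologous periodic domains and on thin domains.

Thus the rule $\delta(\x)-\delta(\y)=\delta(\varphi)$ for $\varphi\in\pi_2(\x,\y)$ defines a relative real grading on
\[
\CC=\cCFL(Y,L\cup J,\ft_k).
\]
We fix an absolute lift of it. The differential, $U_0$ and $V_0$ have degree $-1$. For $i\geq 1$, the variables $U_i$ and $V_i$ have degrees $-2(1-t_i)$ and $-2t_i$. Since all variables have negative degree, $\CC$ is bounded above and finite-dimensional in each degree.

In $(\Sigma,\alphas,\gammas^m)$ the points $w_0$ and $z_0$ lie in the same region. The summand of $\cCFL(L_m\sqcup O)$ in which $O$ has Alexander degree zero is therefore the span $\CC_m$ of the generators over $R[U_0V_0]$. The birth map identifies $H_*(\CC_m)$ with $\cHFL(L_m)$. The same rule grades $\CC_m$, and there $\delta$ equals $\gr_\w-2\sum t_iA_i$ up to a constant. By Lemma \ref{lem:periodic} and \eqref{eq:deltaP}, we can choose the constant so that $\delta(\vv)-\delta(\x)=\delta(\psi)$ for all $\psi\in\pi_2(\vv,\Theta,\x)$ with $\x\in\G_k$. Then the triangle map $f_m\colon\CC_m\to\CC$ preserves $\delta$, and
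\begin{equation}\label{eq:good}
\delta(\x_u)=\delta(\x)-|u|\qquad(\x\in\G_k).
\end{equation}

\subsection{Computation of the colimit}

The argument below uses one estimate, Lemma \ref{lem:estimate}, which is proved in the next subsection.

\begin{proposition}\label{prop:large}
For interior $k$ there is a constant $C$ such that $f_m\colon\CC_m\to\CC$ is bijective in every degree greater than $C-m/2$.
\end{proposition}

\begin{proof}
Let $f^0$ be the $R[U_0V_0]$-linear map which counts only small triangles. For $\x\in\G_k$ it sends $\x_u$ to $U_0^u\x$ if $u\ge0$, and to $V_0^{-u}\x$ if $u\le0$. As $u$ runs over all integers, these elements form a basis of $\CC$ over $R[U_0V_0]$. Those with $u\notin[u_-,u_+]$ have degree at most $C-m/2$. By Lemma \ref{lem:estimate}, so do all generators of $\CC_m$ other than the $\x_u$ with $\x\in\G_k$.

Fix a degree above this bound. In it, $f^0$ is a bijection between the monomial $\F$-bases of $\CC_m$ and $\CC$, which are finite. It remains to show that $(f^0)^{-1}(f_m-f^0)$ is nilpotent in this degree.

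If it is not, there is a cyclic sequence of basis elements $e_1,\dots,e_c,e_{c+1}=e_1$ such that $f^0(e_{i+1})$ appears in $f_m(e_i)$ through a nonnegative triangle class $\psi_i$ which is not small. Let $\psi_i^0$ be the small triangle at the generator underlying $e_i$. The corners in $\sum\psi_i-\sum\psi_i^0$ cancel, so this is a periodic domain. Multiplying the equalities of monomials around the cycle shows that it vanishes at every basepoint. It is nonnegative outside $N$. By Lemma \ref{lem:periodic} it vanishes outside $N$, and hence every $\psi_i$ is supported in $N$.

The $\alpha$-boundary of $\psi_i$ then lies in the spanning arcs of $N$, so $\psi_i$ and $\psi_i^0$ end at the same generator. Their difference is a periodic domain supported in $N$, and hence a combination of thin domains. In each $N_j$ with $j\geq1$, the small triangle covers a proper part of one bigon and none of the other. Adding a nonzero multiple of the thin domain would create a negative multiplicity. So $\psi_i=\psi_i^0$, a contradiction.
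\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Equation \eqref{eq:compat} is Proposition \ref{prop:compat}. For $d=0$ it shows that the maps $\Gamma^k_m$ induce a map $\CH^k_D(L)\to H_*(\CC)$. Once this is an isomorphism, the remaining assertions follow from the cases $d=\pm1$ and from the fact that $\CC$ is finitely generated over a Noetherian ring.

\textbf{Step 1: interior $k$.} First, $H_*(\CC)\ne0$. Otherwise $\CC$ would be contractible by Lemma \ref{lem:algebra}(a). But setting all $V$-variables to $1$ computes $\mathit{HF}^-(S^1\times S^2,\ft_k)$, which is nonzero for every $k$: for $k\ne0$ it is $\F[U]/(U^{|k|}-1)$.

On homology, $\Gamma^k_m$ agrees with $f_m$ up to the identification of the outgoing end. Changing that identification composes the map with a homogeneous automorphism of $H_*(\CC)$. Such an automorphism has degree zero, since $H_*(\CC)$ is nonzero and bounded above. So $\Gamma^k_m$ preserves $\delta$, and by Proposition \ref{prop:large} it is an isomorphism in degrees greater than $C+1-m/2$.

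In particular $\Gamma^k_m\ne0$ for large $m$. Since $\phi_k$ is homogeneous and $\Gamma^k_{m+1}\phi_k=\Gamma^k_m$, the map $\phi_k$ then preserves $\delta$ too. In each fixed degree $\Gamma^k_m$ is an isomorphism for all large $m$, so the map from the colimit is an isomorphism.

\textbf{Step 2: arbitrary $k$.} Choose a two-component link $Q$, disjoint from $L$ and from a neighborhood of $M$, whose components have linking numbers $|k|+1$ and $-|k|-1$ with $M$. Then $k$ is interior for $L\cup Q$, so the theorem holds for $L\cup Q$. By Lemma \ref{lem:algebra}(b), the map from the colimit remains an isomorphism after we set the two $V$-variables of $Q$ to $1$.

After this substitution no count of disks or triangles depends on the $z$-basepoints of $Q$. Neither do $\Spin$ structures or admissibility, which are defined using $\w$. In every diagram and triple, move each $z$-basepoint of $Q$ next to the corresponding $w$-basepoint. This replaces $Q$ by two small split unknots near those $w$-basepoints. It changes none of the complexes, change-of-diagram maps, birth maps or $2$-handle maps.

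Finally, the births of these two unknots commute with $\phi_k$ and $\Gamma^k_m$ by functoriality. They are quasi-isomorphisms once the two $V$-variables are set to $1$ (Section \ref{sec:HF}). They identify the isomorphism just obtained with the map $\CH^k_D(L)\to\cHFL(Y,L\cup J,\ft_k)$.
\end{proof}

\begin{remark}\label{rem:coefficients}
By Lemma \ref{lem:algebra}(b), the isomorphism of Theorem \ref{thm:main} holds with coefficients in any $R$-module. This includes the minus and hat versions for $L$, with $U_0$ and $V_0$ kept as variables. For interior $k$, Step 1 also shows that $\CH^k_D(L)$ is finite-dimensional in each normalized Maslov and Alexander degree, because these degrees determine $\delta$.
\end{remark}

\subsection{Estimates for the grading}

\begin{lemma}\label{lem:estimate}
For interior $k$ there is a constant $C$ such that every generator $\vv$ of $\CC_m$, other than the $\x_u$ with $\x\in\G_k$, satisfies $\delta(\vv)\le C-m/2$.
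\end{lemma}

\begin{proof}
Add thin domains to $P$ to obtain a $2$-chain $\widetilde P$ whose boundary consists of multiples of the $\alpha$-curves, of $\beta_0$ and of $\gamma_1,\dots,\gamma_b$. Its multiplicity rises by one across $\beta_0$, from the side of $z_0$ to the side of $w_0$. Let $\y\in\G_j$. By \eqref{eq:small}, the $2$-chain
\begin{equation}\label{eq:domain}
\psi_{\y,u}-\psi_{\y,u'}-(u-u')\widetilde P
\end{equation}
has no boundary on $\betas$, so it is a domain from $\y_u$ to $\y_{u'}$. Additivity of $\delta$ and \eqref{eq:deltaP} give
\[
\delta(\y_u)=\delta(\y_0)-|u|-2(j-k)u .
\]
If $j\ne k$ this is monotone in $u$, so its maximum is attained at $\y^+$ or $\y^-$. It therefore suffices to prove the bound for each of the finitely many generators $\vv$ with no point in $N'$.

Fix such a $\vv$ and some $\x\in\G_k$. Let $\varphi_m$ be the domain \eqref{eq:domain} from $\x^+$ to $\x^-$. Its boundary runs once along the arc $\gamma_0^m\cap N'$. By \eqref{eq:good}, $\delta(\varphi_m)=O(1)$. Small triangles have bounded multiplicities outside $N'$, so
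\begin{equation}\label{eq:outside}
\varphi_m=-m\widetilde P+O(1)\qquad\text{outside }N'.
\end{equation}

Since $H_1(S^3)=0$, there is a domain from $\vv$ to $\x^-$ in the diagram with $m=4$. It has no corners in $N'$. So we can write it as $\Delta+\nu\varphi_4$, where $\nu\in\Z$ and $\partial\Delta$ has multiplicity zero on $\gamma_0^4\cap N'$. Then $\Delta$ is a sum of regions in each diagram $(\Sigma,\alphas,\gammas^m)$, with Euler measure independent of $m$. For every $m$, the sum $\Delta+\nu\varphi_m$ is a domain from $\vv$ to $\x^-$. Applying \eqref{eq:index} to this domain and to $\varphi_m$, and then using \eqref{eq:outside}, we get
\begin{equation}\label{eq:difference}
\begin{split}
\delta(\vv)-\delta(\x^-)&=\nu\,\delta(\varphi_m)+\nu\bigl(n_\vv(\varphi_m)-n_{\x^+}(\varphi_m)\bigr)+O(1)\\
&=-m\nu\bigl(n_\vv(\widetilde P)-n_{\x^+}(\widetilde P)\bigr)+O(1).
\end{split}
\end{equation}

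To evaluate the last bracket, let $c$ be the part of $\partial\Delta$ on the $\gamma$-curves. Up to sign,
\[
\partial c=(\vv-\x^-)-\nu(\x^+-\x^-).
\]
The total change of the average multiplicity of $\widetilde P$ along $c$ is, up to sign, the intersection number $c\cdot\partial\widetilde P$. Here each curve of $\partial\widetilde P$ is replaced by the average of its two push-offs. The chain $c$ misses the push-offs of $\beta_0$ and of $\gamma_1,\dots,\gamma_b$. A push-off of an $\alpha$-curve misses the $\alpha$-part of $\partial\Delta$, so its intersection number with $c$ equals its intersection number with $\partial\Delta$, which is zero. Hence $c\cdot\partial\widetilde P=0$, and
\[
n_\vv(\widetilde P)-n_{\x^-}(\widetilde P)=\nu\bigl(n_{\x^+}(\widetilde P)-n_{\x^-}(\widetilde P)\bigr)=\nu .
\]
The last equality holds because $\x^+$ is obtained from $\x^-$ by moving one point along a spanning arc, across $\beta_0$, to the side of $w_0$.

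So the bracket in \eqref{eq:difference} equals $\nu-1$. Since $\delta(\x^-)=-m/2+O(1)$, we conclude that
\[
\delta(\vv)=-\frac m2-m\,\nu(\nu-1)+O(1).
\]
As $\nu$ is an integer, $\nu(\nu-1)\ge0$, and the lemma follows.
\end{proof}

\section{Module structure of cabled homology}

In this section $(L,D)$ is coherent and $\CA=R[a_0,\dots,a_{n-1}]$. List the variables $V_1,\dots,V_\ell,U_1,\dots,U_\ell$ as $X_1,\dots,X_{2\ell}$, and put
\[
\CT_i=\bigoplus_{m\ge0}H_*\bigl(\cCFL(L_m)/(X_1,\dots,X_i)\bigr).
\]
By Lemma \ref{lem:local}, each $\CT_i$ is an $\CA$-module on which relations (a)--(c) hold. We have $\CT_0=\Tw_D(L)$, while $\CT_\ell$ and $\CT_{2\ell}$ are its minus and hat versions.

\subsection{Finite generation}

\begin{lemma}\label{lem:hat}
The $\CA$-module $\CT_{2\ell}=\bigoplus_m\hHFL(L_m)$ is finitely generated.
\end{lemma}

\begin{proof}
All maps in this proof are taken on $\hHFL$. By Lemma \ref{lem:local}(c), $\phi_j=0$ unless $0\le j\le n-1$. Let $\phi$ be the sum of all $\phi_j$, let $\phi_{\mathrm{ev}}$ be the sum over even $j$, and let $g_m=\sum_kg^k_m$. Exactness of \eqref{eq:triangle} says that $\ker g_{m+1}=\operatorname{im}\phi$.

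By \eqref{eq:g}, the map $g^k_{m+1}\phi_j$ equals $g^k_m$ for $j\in\{k-1,k\}$ and vanishes otherwise. Exactly one of these two indices is even, so
\[
g_{m+1}\circ\phi_{\mathrm{ev}}=g_m .
\]
The images of the $g_m$ thus form an increasing sequence in the finite-dimensional space $\hHFL(Y,L)$. It is constant from some $m_0$ on.

Let $m\ge m_0$ and $v\in\hHFL(L_{m+1})$. Choose $v'$ with $g_m(v')=g_{m+1}(v)$. Then $v-\phi_{\mathrm{ev}}(v')$ lies in $\ker g_{m+1}=\operatorname{im}\phi$. Hence $\CT_{2\ell}$ is generated by its summands with $m\le m_0$, which are finite-dimensional.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fg}]
We show by descending induction that every $\CT_i$ is finitely generated, starting from Lemma \ref{lem:hat}. The long exact sequence for multiplication by $X_i$ gives an $\CA$-linear injection
\[
\CT_{i-1}/X_i\CT_{i-1}\hookrightarrow\CT_i .
\]
Since $\CA$ is Noetherian, the left side is finitely generated. For each $m$, the grading $\gr_\w+\gr_\z$ is bounded above and $X_i$ lowers it. By the graded Nakayama lemma, homogeneous lifts of generators of the quotient generate $\CT_{i-1}$.
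\end{proof}

\subsection{Stabilization of the connecting maps}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
Let $\mathcal N$ be the kernel or the cokernel of $a_k$ on $\CT_0$, $\CT_\ell$ or $\CT_{2\ell}$. It is a finitely generated $\CA$-module killed by $a_k$. The range of degrees in the theorem grows with $m$. So it suffices to show that $\mathcal N$ vanishes in twist degree $m\ge C$ and normalized degree $\ovl\bs$ in that range.

Choose homogeneous generators of $\mathcal N$. Let $B$ bound their twist degrees and the absolute values of their normalized Alexander degrees, and take $C\ge n^2+(n+1)B$. The part of $\mathcal N$ in question is spanned by elements
\[
v=\prod_iU_i^{b_i}V_i^{b'_i}\cdot a_{j_1}\cdots a_{j_c}\,v_0,
\]
where $v_0$ is a generator and $c\ge m-B\ge1$. The normalized Alexander degree of $a_j$ is $(k-j)\pp$. There are three cases.

1) Some index equals $k$, or there are indices on both sides of $k$. By Lemma \ref{lem:local}(a), $v$ is a multiple of $a_k$, so $v=0$.

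2) All indices exceed $k$. Then $\ovl s_i\le B+b'_i-cp_i$. For $p_i>0$, the lower bound on $\ovl s_i$ gives
\[
b'_i\ge C-B-(m-c)p_i\ge n^2 .
\]
So the monomial is divisible by $(V^\pp)^{j_1-k}a_{j_1}$. This acts as a multiple of $a_k$ by Lemma \ref{lem:local}(b), and $v=0$.

3) All indices are less than $k$. The upper bound on $\ovl s_i$ gives $b_i\ge n^2$ in the same way. Since $(U^\pp)^{k-j_1}a_{j_1}$ acts as a multiple of $a_k$, again $v=0$.

Case 2 cannot occur if $k=n-1$, and case 3 cannot occur if $k=0$. The corresponding bound is then not needed.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:conj}]
The conjectures concern coherent pairs with all $p_i>0$. They assert that in each fixed normalized Alexander degree the groups stabilize and $\phi_0$ is an isomorphism for large $m$. This follows from Theorem \ref{thm:stable} with $k=0$.

In the setting of the problem, $U_0$ acts as $\AAA=a_1/a_0$, and $V_0$ acts as $V_1\cdots V_n$ by Lemma \ref{lem:local}(b). So $R[U_0,V_0]$ acts through $\CA_n^{\col}$, and Theorem \ref{thm:main} gives finite generation.
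\end{proof}

\section{Application: satellites and cables}\label{sec:satellites}

\subsection{Satellites}

\begin{proof}[Proof of Theorem \ref{thm:satellite}]
Let $X_K$ be the exterior of $K$, and let $T$ be the complementary solid torus, which contains $L(K)$. The twisting circle is a meridian of $K$ lying in a collar of $\partial X_K$. Removing a neighborhood of it from $X_K$ leaves
\[
X=X_K\cup(S^1\times\Pi),
\]
where $\Pi$ is a pair of pants. The circle fibers are meridians of $K$ and of $T$, and they are $0$-framed longitudes of the twisting circle. So the $0$-surgery is obtained by filling both boundary tori of $X$ along the fiber. One filling is $T$ and the other is a neighborhood of the dual knot.

Now $X$ is also the exterior, in a solid torus, of the connected sum of the core with $K$. In that description the fiber is a meridian both of this knot and of the solid torus. Hence the complement of $T$ in the $0$-surgery is a solid torus in which the dual knot is the core summed with $K$. The link that Theorem \ref{thm:main} associates to $L(K)$ is therefore $L\cup(J\#K)\subset Y$, for one of the orientations of $K$. The identification preserves $[S]$, and hence $\ft_k$.

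Reversing $K$ does not change the homotopy type of $\cCFL(K)$. The result follows from Theorem \ref{thm:main} and the connected sum formula.
\end{proof}

\subsection{Cables}

Let $L=T(n,r)$, with braid axis $M$. Put $\ell=\gcd(n,r)$, $p=n/\ell$ and $q=(mn+r)/\ell$, and take $m$ so large that $q>0$. Then $\pp=(p,\dots,p)$, and $L_m$ is the $(\ell,\ell pq)$-cable of the torus knot $T(p,q)$, which has genus $g=(p-1)(q-1)/2$.

We recall the homology of $L_m$ from \cite[Theorem 4.3]{GH}. It is an L-space link, so its homology in Alexander degree $\bs$ is a copy of $\F[\UU]$ generated in Maslov degree $-2h(\bs)$. The function $h$ is symmetric, and for $s_1\le\dots\le s_\ell$
\begin{equation}\label{eq:h}
h(\bs)=\sum_{i=1}^\ell h_{p,q}\Bigl(s_i-\frac{(\ell-1)pq}{2}+(i-1)pq\Bigr).
\end{equation}
Here $h_{p,q}$ is the $h$-function of $T(p,q)$. Its value at $s$ is the number of elements less than $g-s$ in the semigroup $p\Z_{\ge0}+q\Z_{\ge0}$.

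\begin{lemma}\label{lem:free}
For $0\le k\le n-1$ the module $\CB^k_{n,r}$ is free over $\F[U_0,V_0]$.
\end{lemma}

\begin{proof}
The difference $h_{p,q}(s-p)-h_{p,q}(s)$ counts semigroup elements in $[g-s,g-s+p)$. It does not decrease when $s$ is replaced by $s-p$, since the semigroup is closed under adding $p$. By \eqref{eq:h}, the function $u\mapsto h(\bs-u\pp)$ on $\Z$ is convex.

By Theorem \ref{thm:stable}, $\CB^k_{n,r}$ is a copy of $\F[\UU]$ in each normalized Alexander degree. Fix $\ovl\bs$. Let $v_u$ be the generator in degree $\ovl\bs-u\pp$, and let $-2f(u)$ be its Maslov degree, normalized so that $\phi_k$ preserves it. Any three consecutive values of $f$ can be computed at a single large $m$, so $f$ is convex.

By Lemma \ref{lem:local}(a), $U_0V_0=\UU$. By \eqref{eq:degrees}, $U_0$ has Maslov degree $-2(k+1)$ and Alexander degree $-\pp$. Therefore
\[
U_0v_u=\UU^{\epsilon_u}v_{u+1},\qquad V_0v_{u+1}=\UU^{1-\epsilon_u}v_u,\qquad \epsilon_u=k+1-f(u+1)+f(u)\in\{0,1\}.
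\]
The sequence $\epsilon_u$ is nonincreasing. It is not constant, since otherwise $v_0$ would be infinitely divisible by $U_0$ or by $V_0$, whereas $\delta$ is bounded above. Let $u_0$ be the first index with $\epsilon_{u_0}=0$. Then $v_{u_0+i}=U_0^iv_{u_0}$ and $v_{u_0-i}=V_0^iv_{u_0}$ for all $i\ge0$. So the part of $\CB^k_{n,r}$ in degrees $\ovl\bs+\Z\pp$ is free on $v_{u_0}$. Summing over these cosets proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cables}]
Let $\CC=\cCFL(Y,L\cup J,\ft_k)$, so that $H_*(\CC)=\CB^k_{n,r}$. The product map
\[
\cHFL(K)\otimes_{\F[U,V]}H_*(\CC)\to H_*\bigl(\cCFL(K)\otimes_{\F[U,V]}\CC\bigr)
\]
is $R[U_0,V_0]$-linear. By Lemma \ref{lem:free}, choosing cycles which represent a basis gives a quasi-isomorphism $H_*(\CC)\to\CC$ of free complexes over $\F[U_0,V_0]$. It is a homotopy equivalence by Lemma \ref{lem:algebra}(a), so the product map is bijective. Together with Theorem \ref{thm:satellite}, this proves the first formula.

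Now let $k=0$. Let $v\in\CB^0_{n,r}$ be the generator represented, for large $m$, in the Alexander degree with all entries equal to $g+(\ell-1)pq/2$. This number increases by $p(n-1)/2$ when $m$ increases by one, so the normalized degree is constant. The Maslov degree of $v$ is $0$.

Fix $\mathbf d\in\Z^\ell$ and consider the Alexander degree $A(v)+\mathbf d$. For large $m$ only the first term of \eqref{eq:h} contributes, and it counts only multiples of $p$. Its value is
\[
c(\mathbf d)=\max\bigl(0,\lceil-\min_i d_i/p\rceil\bigr).
\]
The monomials in $U_0,V_1,\dots,V_\ell$ of Alexander degree $\mathbf d$ are $U_0^a\prod_iV_i^{d_i+ap}$ with $a\ge c(\mathbf d)$, and they have Maslov degree $-2a$. Each of them acts injectively, because it divides a power of $U_0V^\pp$, and $U_0V^\pp=\UU$ by Lemma \ref{lem:local}(b). Applied to $v$, they therefore give an $\F$-basis of the tower in degree $A(v)+\mathbf d$.

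Thus $\CB^0_{n,r}$ is free on $v$ over $\F[U_0,V_1,\dots,V_\ell]$. The formulas for $V_0$ and $U_i$ follow from $U_0V_0=U_iV_i=\UU=U_0V^\pp$.
\end{proof}

\begin{example}
For $r=0$, \cite[Theorem 4.6]{AGL} identifies $\CB^k_{n,0}$ with the graded localization $\CA_n[a_k^{-1}]$, taken in twist degree zero. So the other colors proposed in \cite[Remark 1.9]{AGL} are given, for every knot $K$ and $0\le k\le n-1$, by
\[
\CH^k_D(K_{n,0})\cong\cHFL(K)\otimes_{\F[U,V]}\CA_n[a_k^{-1}],\qquad U\mapsto\frac{a_{k+1}}{a_k},\quad V\mapsto\frac{a_{k-1}}{a_k}.
\]
Here $a_{-1}=V_1\cdots V_n\,a_0$ and $a_n=U_1\cdots U_n\,a_{n-1}$.
\end{example}

\begin{example}
For $(n,mn+1)$-cables and $k=0$, the colimit is $\cHFL(K)\otimes_{\F[U,V]}\F[\AAA,V_1]$, where $U\mapsto\AAA$ and $V\mapsto V_1^n$. The variable $U_1$ acts as $\AAA V_1^{n-1}$. As an $\F[U,V]$-module, the colimit is a sum of $n$ shifted copies of $\cHFL(K)$.
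\end{example}

\end{document}
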